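\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\X{{\bf X}}
\def\Sy{\mathfrak S}
\def\D{\mathfrak D}
\def\PP{{\sf P}}
\def\QQ{{\sf Q}}
\def\g{{\sf g}}
\def\ee{{\sf e}}
\def\e{\varepsilon}
\def\up{^{\uparrow}}
\def\dn{^{\downarrow}}
\def\Inv{{\rm Inv}}
\def\pf{\noindent{\it Proof.~}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Non-colliding random walks that can jump over each other:\\
local limit theorems and dual Schubert polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $N$ independent centred random walks on the integers, absorbed when two of them occupy the same site but free to jump over each other. Assuming finite moments of all orders, we find the asymptotic form of the transition probability, uniformly in the parabolic region and for arbitrary initial and final orders of the walkers. For well separated walkers it is given by an explicit universal kernel that extends the Karlin--McGregor determinant to all permutations. The absorbed walk has exactly $N!$ minimal harmonic functions, and they are asymptotic to multiples of the dual Schubert polynomials.\footnote{{\it key words}: non-colliding random walks, absorption, local limit theorem, Karlin--McGregor formula, harmonic function, dual Schubert polynomial}
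\end{abstract}

\section*{Introduction}

Let $S_n=(S^1_n,\ldots,S^N_n)$, $N\ge2$, consist of $N$ independent random walks on $\Z$ whose increments are copies of a random variable $Y$. With $\phi(l)=Ee^{ilY}$, our standing assumptions are
\begin{equation}\label{ass}
EY=0,\qquad E|Y|^r<\infty\ \ (r>0),\qquad |\phi(l)|<1\ \ (0<|l|\le\pi).
\end{equation}
Let $\X$ be the set of points of $\Z^N$ with distinct coordinates, and let $\tau=\inf\{n\ge0:S_n\notin\X\}$ be the first time two walkers meet. The object of this paper is
$$q^n(x,y)=P_x[S_n=y,\ \tau>n]\qquad(x,y\in\X).$$

If the walkers cannot change order without meeting, $q^n$ is the determinant of Karlin and McGregor \cite{KM}, on which the theory of vicious walkers \cite{F} is built. Under (\ref{ass}) they can always change order. For general increments, Eichelsbacher and K\"onig \cite{EK} studied the walk absorbed as soon as the initial \emph{order} is violated. That problem is now well understood, as part of the theory of walks in cones \cite{DW1,DW2,DRTW,DFZ}. In \cite[Section 1.1]{EK} the walks that are non-colliding in the strict sense, which are the ones considered here, are singled out as an open topic.

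For $N=2$ the difference of the walkers is a walk absorbed at the origin, and Uchiyama \cite{U} describes its transition probability in detail. He finds in particular that a passage from one side of the origin to the other costs a factor of order $n^{-1/2}$, and he identifies the constant. For $N\ge3$ the walk lives on $N!$ chambers that communicate through their walls. The passages between chambers disappear in the Brownian limit, so the invariance principle does not give their probabilities, and we know of no earlier asymptotic formula for them.

We obtain the asymptotic form of $q^n(x,y)$ for every $N$ and all $x,y$ of size $O(\sqrt n)$, however close they are to the walls. For walkers at mutual distances of order $\sqrt n$, a permutation with $\ell$ inversions has transition probability of order $n^{-(N+\ell)/2}$. The coefficient depends on the law of $Y$ only through its variance and Uchiyama's constant. For walkers that start and end near each other, $q^n$ is expressed by $N!$ harmonic functions, one for each order, and these behave at infinity like the degree polynomials of the Schubert varieties. A further consequence is that, for bridges, the $N(N-1)/2$ events that a given pair does not meet are independent up to a bounded factor.

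The proof rests on one construction. Summing certain integral operators of Schubert calculus over intervals of the Bruhat order, we get an operator that almost intertwines the free walk with the absorbed one. The same sum, after a dilation, gives the a priori bound that controls encounters of three or more walkers.

\section{Statements of Results}

Put $\sigma^2=EY^2$, $n_*=\sigma^2n$, $D=N(N-1)/2$ and $p^n(x)=P_0[S_n=x]$. Let $\g_t$ be the centred Gaussian density on $\R^N$ with covariance $t$ times the identity, and set
$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \Phi_t(x)=\Delta(x/t)\,\g_t(x)=(-1)^D\Delta(\partial)\g_t(x).$$
We write $|x|=\max_i|x_i|$ and $d(x)=\min_{i\ne j}|x_i-x_j|$. The increasing and decreasing rearrangements of $x$ are $x\up$ and $x\dn$, and the \emph{gaps} of $x$ are the numbers $x\up_{i+1}-x\up_i$. The \emph{chambers} are the $N!$ components of $\{x\in\R^N:d(x)>0\}$; one of them is $W=\{x_1<\cdots<x_N\}$. The number of pairs of walkers ordered differently by $x$ and $y$ is $\ell(x,y)$, also written $\ell(x,A)$ when $y$ lies in the chamber $A$. A hat refers to the dual walk, with increments $-Y$; thus $\hat q^n(y,x)=q^n(x,y)$.

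The letter $a_\circ$ stands for any fixed positive number. The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $N$, $a_\circ$ and the law of $Y$. Finally put
\begin{equation}\label{kappa}
\kappa=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(l)\,dl,\qquad \chi(l)=\frac{\sigma^2}{1-|\phi(l)|^2}-\frac1{2(1-\cos l)}.
\end{equation}
Then $2\kappa$ is the constant $C^+$ of \cite{U} for the walk $S^2_n-S^1_n$, and $\kappa>0$ (see {\bf 2.0}).

\medskip\noindent
{\bf 1.1.}~ Let $e_1,\ldots,e_N$ be the unit vectors. For continuous $f$ on $\R^N$ and $1\le i<N$ define
$$I_if(x)=\int_0^{x_{i+1}-x_i}f\big(x+t(e_i-e_{i+1})\big)\,dt .$$
Let $s_i$ be the transposition $(i,i+1)$ in the symmetric group $\Sy_N$. For $u\in\Sy_N$ define $I_u$ by
$$I_{\rm id}f=f,\qquad I_u=I_iI_{us_i}\quad\mbox{if } u(i)>u(i+1).$$
This does not depend on the choice of $i$. The functions $\D_u=I_u1$ are the \emph{dual Schubert polynomials} \cite{BGG,PS}. The polynomial $\D_u$ is positive on $W$ and homogeneous of degree $\ell(u)$, the number of inversions of $u$.

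For a point $x$ with $d(x)>0$ and a chamber $A$, define $u=u(x,A)\in\Sy_N$ by the rule that the walker which is $r$-th from the left in $x$ is $u(r)$-th from the right in $A$. The inversions of $u$ correspond to the pairs that $x$ and $A$ order alike, so $\ell(u)=D-\ell(x,A)$. For $y\in A$ put
\begin{equation}\label{K}
K_t(x,y)=\Big[I_{u(x,A)}\,\Phi_t(\,\cdot-y\dn)\Big](x\up).
\end{equation}

\begin{thm}\label{T1}
Uniformly for $x,y\in\X$ with $|x|\vee|y|\le a_\circ\sqrt n$, as $d(x)\wedge d(y)\to\infty$,
$$q^n(x,y)=\kappa^{\ell(x,y)}K_{n_*}(x,y)\,(1+o(1)).$$
\end{thm}

The kernel scales according to
\begin{equation}\label{scale}
K_{c^2t}(cx,cy)=c^{-N-\ell(x,y)}K_t(x,y)\qquad(c>0).
\end{equation}
If $\ell(x,y)=0$, it is the Karlin--McGregor determinant $\sum_w{\rm sgn}(w)\g_t(y-wx)$, by Lemma \ref{L22}. If the order is completely reversed, the theorem says that
$$q^n(x,y)\sim p^n(y-x)\prod_{i<j}\frac{\kappa\,(|x_i-x_j|+|y_i-y_j|)}{n_*}.$$

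\medskip\noindent
{\bf 1.2.}~ A function $V\ge0$ on $\X$ is called \emph{harmonic} if $\sum_yq^1(x,y)V(y)=V(x)$ for all $x\in\X$. With $a_\pm=(\pm a)\vee0$, put
$$F_A(x)=\prod\big(1+(x_j-x_i)_+\big),$$
the product being over the $D$ pairs $(i,j)$ such that $z_i<z_j$ for $z\in A$.

\begin{thm}\label{T2}
There are harmonic functions $V_A$, one for each chamber $A$, with the following properties.

{\bf (i)} $V_A(x)\asymp F_A(x)$ on $\X$.

{\bf (ii)} $V_A(x)=\kappa^{\ell(x,A)}\,\D_{u(x,A)}(x\up)\,\big(1+O(d(x)^{-1/5})\big)$.

{\bf (iii)} Every harmonic function is, in a unique way, a linear combination of the $V_A$ with non-negative coefficients.
\end{thm}

For example, let $N=3$ and let $a,b$ be the first and second gaps of $x$. The leading term of $V_W(x)$ is as follows, according to the order of the walkers from left to right:
$$\begin{array}{c|c|c|c|c|c}
123&213&132&231&312&321\\ \hline
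\frac12ab(a+b)&\kappa b(a+\frac12b)&\kappa a(b+\frac12a)&\kappa^2a&\kappa^2b&\kappa^3
\end{array}$$

\medskip\noindent
{\bf 1.3.}~ We now drop all restrictions on the gaps. For $z\in A$ put
$$\bar K_t(x,z)=\frac{K_t(x,z)}{\D_{u(x,A)}(x\up)},\qquad
\Lambda^A_t(x,y)=\int_A\bar K_{t/2}(x,z)\bar K_{t/2}(y,z)\,dz .$$
These functions do not depend on the law of $Y$.

\begin{thm}\label{T3}
There is $\delta>0$ such that, uniformly for $x,y\in\X$ with $|x|\vee|y|\le a_\circ\sqrt n$,
$$q^n(x,y)=\big(1+O(n^{-\delta})\big)\sum_AV_A(x)\hat V_A(y)\,\Lambda^A_{n_*}(x,y),$$
and $\Lambda^A_{n_*}(x,y)\asymp n^{-N^2/2}$ for each chamber $A$.
\end{thm}

Let $\tau_{ij}$ be the first meeting time of the walkers $i$ and $j$, and put
$$\gamma(a,b)=(1+a_+)(1+b_+)+(1+a_-)(1+b_-),\qquad \Gamma(x,y)=\prod_{i<j}\gamma(x_j-x_i,\,y_j-y_i).$$
For non-zero integers, $\gamma(a,b)\asymp ab$ if $ab>0$, and $\gamma(a,b)\asymp|a|+|b|$ if $ab<0$.

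\begin{cor}\label{C1}
For all large $n$ and all $x,y\in\X$ with $|x|\vee|y|\le a_\circ\sqrt n$, we have $q^n(x,y)\asymp n^{-N^2/2}\,\Gamma(x,y)$ and
$$P_x[\tau>n\,|\,S_n=y]\asymp\prod_{i<j}P_x[\tau_{ij}>n\,|\,S_n=y].$$
\end{cor}

\begin{cor}\label{C2}
Uniformly for $x,y\in\X$, as $(|x|\vee|y|)/\sqrt n\to0$,
\begin{equation}\label{small}
q^n(x,y)\sim\frac{1!\,2!\cdots(N-1)!}{n_*^{D}}\;p^n(y-x)\sum_AV_A(x)\hat V_A(y),
\end{equation}
\begin{equation}\label{order}
P_x[\tau>n,\ S_n\in A]\sim\frac{V_A(x)}{n_*^{D/2}}\int_W\Delta(z)\g_1(z)\,dz .
\end{equation}
\end{cor}

{\sc Remark.} (a) By (\ref{order}), $V_A(x)/\sum_BV_B(x)$ is the limiting probability that walkers conditioned not to meet end up in the order $A$.

(b) For $N=2$ the two harmonic functions are $\sigma^2a(z)\pm z/2$, where $z=x_2-x_1$ and $a$ is the potential function of the difference walk. The coefficient of $p^n$ in (\ref{small}) is then that of \cite[Theorem 1.1(i)]{U}. The coefficient in the reversal formula of {\bf 1.1} is that of \cite[Theorem 1.2]{U}.

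(c) We have not tried to weaken the moment assumption. A finite variance is not enough for Theorem \ref{T1}, since $\kappa<\infty$ requires $E|Y|^3<\infty$ \cite{U}.

\medskip
Section 2 contains the facts we need on the operators $I_u$ and defines the approximate intertwiner. Section 3 gives upper bounds. In Section 4 we compare the absorbed walk with the free one and construct the $V_A$. The results on $q^n$ are proved in Section 5, and Theorem \ref{T2}(iii) in Section 6.

\section{Preliminary Lemmas}

\noindent
{\bf 2.0.}~ The symbol $O(s^{-\infty})$ means $O(s^{-r})$ for every $r$, and $\|\cdot\|$ is the supremum norm. We put
$$\PP f(x)=E_xf(S_1),\qquad \QQ f(x)=\sum_{y\in\X}q^1(x,y)f(y).$$
Two standard consequences of (\ref{ass}) will be used freely: uniformly in $n$ and $x$,
$$P_0\Big[\max_{k\le n}|S_k|>s\sqrt n\Big]=O(s^{-\infty}),\qquad p^n(x)=\g_{n_*}(x)+O(n^{-(N+1)/2}).$$

The difference $Z_n$ of two walkers is aperiodic and has variance $2\sigma^2$. Its potential function is
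$$a(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos zl}{1-|\phi(l)|^2}\,dl$$
(see \cite{S}). Put $h(z)=\sigma^2a(z)+z/2$. Then
\begin{equation}\label{h}
h(0)=0,\qquad E[h(Z_1)\,|\,Z_0=z]=h(z)\quad(z\ne0).
\end{equation}
Moreover $h(z)=z_++\kappa-\frac1{2\pi}\int_{-\pi}^\pi\chi(l)\cos zl\,dl$, and $\chi$ is infinitely differentiable on the circle. In particular $h$ is bounded below, so $h\ge0$ by (\ref{h}), recurrence and Fatou's lemma.

Since $Y$ takes both signs, $Z_n$ is not left continuous. Hence $2\kappa=\lim_{z\to\infty}(2\sigma^2a(z)-z)$ is positive, by \cite[Corollary 2.1]{U}. We may therefore write
\begin{equation}\label{beta}
h(z)=(\kappa+z_+)\beta(z),\qquad \beta\ge0,\quad\beta(0)=0,\quad\beta(z)=1+O(|z|^{-\infty}).
\end{equation}

\medskip\noindent
{\bf 2.1.}~ Let $\Inv(u)=\{(a,b):a<b,\ u(a)>u(b)\}$. Let $w_0$ be the longest element of $\Sy_N$ and $t_{ab}$ the transposition $(a,b)$. Call an inversion $(a,b)$ of $u$ \emph{minimal} if $\ell(ut_{ab})=\ell(u)-1$; equivalently, no $c$ between $a$ and $b$ has $u(b)<u(c)<u(a)$. In the Bruhat order, $v\le u$ means that $v$ is reached from $u$ by successively transposing minimal inversions.

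For $J\subset\{1,\ldots,N-1\}$ let $\Sy_J$ be the group generated by the $s_i$, $i\in J$. Its orbits in $\{1,\ldots,N\}$ are called \emph{blocks}, and $\Pi_J(x)$ denotes the convex hull of $\{wx:w\in\Sy_J\}$. Each $u$ factors uniquely as $u=u'w$ with $w\in\Sy_J$ and $u'$ increasing on every block. Then $\ell(u)=\ell(u')+\ell(w)$, and $\Inv(w)$ consists of the inversions of $u$ that lie inside blocks. For these facts see \cite[Chapter 2]{BB}.

For $\ee_\lambda(x)=e^{\lambda\cdot x}$, with $\lambda$ complex, we have
\begin{equation}\label{dd}
I_i\ee_\lambda=\frac{\ee_\lambda-\ee_{s_i\lambda}}{\lambda_{i+1}-\lambda_i}.
\end{equation}
So $I_i$ acts on exponentials as a divided difference in $\lambda$, and the classical relations for divided differences \cite[Chapter II]{M} carry over. Namely, $I_{i_1}\cdots I_{i_l}=I_u$ if $u=s_{i_l}\cdots s_{i_1}$ is a reduced word, the product is zero if the word is not reduced, and
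\begin{equation}\label{w0}
\Delta(\lambda)\,I_{w_0}\ee_\lambda=\sum_w{\rm sgn}(w)\,\ee_{w\lambda}.
\end{equation}
In particular $I_{u'w}=I_wI_{u'}$ for the factorization above.

For bounded continuous $f$,
\begin{equation}\label{comm}
\PP I_uf=I_u\PP f;\qquad\mbox{in particular}\quad\PP\D_u=\D_u .
\end{equation}
Indeed, at a given point both sides are integrals of $f$ against finite signed measures. They agree on $f=\ee_\lambda$ with $\lambda$ imaginary, by (\ref{dd}), because $\PP$ multiplies $\ee_\lambda$ by a symmetric function of $\lambda$.

Let $\partial_\xi$ be the derivative in the direction $\xi$. Direct differentiation gives $\partial_\xi I_i=I_i\partial_{s_i\xi}+(\xi_{i+1}-\xi_i)$. Iterating this along a reduced word and discarding the non-reduced subwords, we get the following form of Chevalley's formula:
\begin{equation}\label{chev}
\partial_\xi I_uf=I_u\partial_{u\xi}f+\sum_{(a,b)\ {\rm minimal}}(\xi_b-\xi_a)\,I_{ut_{ab}}f .
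\end{equation}

For $x\in\R^N$ put $d_{ab}(x)=\sum_{a\le i<b}|x_{i+1}-x_i|$ and
$$G_u=\prod_{(a,b)\in\Inv(u)}d_{ab},\qquad G^*_u=\prod_{(a,b)\in\Inv(u)}(1+d_{ab}).$$
Parts (a) and (c) of the next lemma are essentially due to An, Tung and Zhang \cite{ATZ}.

\begin{lem}\label{L21}
{\rm (a)} If $(a,b)$ is a minimal inversion of $u$, then
$$d_{ab}\,G_{ut_{ab}}\le G_u,\qquad(1+d_{ab})\,G^*_{ut_{ab}}\le G^*_u,$$
with equality if $u(a)=u(b)+1$.

{\rm (b)} If $u\in\Sy_J$, then $|I_uf(x)|\le CG_u(x)\sup_{\Pi_J(x)}|f|$ for all $x\in\R^N$.

{\rm (c)} $\D_u\asymp G_u$ on the closure of $W$.
\end{lem}

\pf (a) In passing from $u$ to $ut_{ab}$ the inversion $(a,b)$ is lost. The only other changes come from indices $c$ with $u(b)<u(c)<u(a)$. If $c<a$, the inversion $(c,b)$ is replaced by $(c,a)$. If $c>b$, the inversion $(a,c)$ is replaced by $(b,c)$. In both cases the interval shrinks.

(b) We use induction on $|J|$, the case $J=\emptyset$ being trivial. Choose $j\in J$ with $g=|x_{j+1}-x_j|$ largest, and factor $u=u'w$ with respect to $J\setminus\{j\}$. The $\ell(u')$ inversions $(a,b)$ of $u$ that are not inversions of $w$ satisfy $a\le j<b$. Hence $G_u(x)\ge g^{\ell(u')}G_w(x)$. Each $I_i$, $i\in J$, has norm at most $Ng$ on the continuous functions on $\Pi_J(x)$, so $I_{u'}$ has norm at most $(Ng)^{\ell(u')}$ there. Now apply the induction hypothesis to $I_w(I_{u'}f)$.

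(c) The upper bound follows from (b). Euler's identity and (\ref{chev}) give
$$\ell(u)\D_u(x)=\sum_{(a,b)\ {\rm minimal}}(x_b-x_a)\D_{ut_{ab}}(x).$$
Every $u\ne{\rm id}$ has an inversion with $u(a)=u(b)+1$. So $\D_u\ge G_u/\ell(u)!$ by (a) and induction. \qed

From (\ref{chev}), (a) and (b) we also obtain
\begin{equation}\label{grad}
|\nabla I_uf(x)|\le CG_u(x)\Big(\|\nabla f\|+\|f\|\sum_{(a,b)\in\Inv(u)}d_{ab}(x)^{-1}\Big)\qquad\mbox{if }G_u(x)>0.
\end{equation}

The next lemma restates a known property of divided differences (cf.\ \cite{KK}).

\begin{lem}\label{L22}
There are polynomials $R_{u,w}$ such that, for every Schwartz function $f$,
$$I_u\Delta(\partial)f(x)=\sum_{w:\ \ell(w)\le\ell(u)}\big(R_{u,w}(\partial)f\big)(wx).$$
For $u=w_0$ the right side is $\sum_w{\rm sgn}(w)f(wx)$.
\end{lem}

\pf By (\ref{dd}), $I_u\ee_\lambda=\sum_{\ell(w)\le\ell(u)}r_w(\lambda)\ee_{w\lambda}$, where each $r_w$ is rational and its denominator is a product of factors $\lambda_a-\lambda_b$. Consider a point at which $\lambda_a=\lambda_b$ is the only coincidence among the coordinates. Take one $w$ from each pair $\{w,wt_{ab}\}$. Near that point the functions $\ee_{w\lambda}$ and $(\ee_{w\lambda}-\ee_{wt_{ab}\lambda})/(\lambda_a-\lambda_b)$ are linearly independent and analytic in $\lambda$. Since $I_u\ee_\lambda$ is analytic in $\lambda$, so are its coefficients in this system. Thus the poles of $r_w$ are simple, and $\Delta r_w$ is a polynomial. Fourier inversion and (\ref{w0}) finish the proof. \qed

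\noindent
{\bf 2.2.}~ Any statement proved for the chamber $W$ holds for every chamber, by relabelling the walkers, and it holds for the dual walk as well. We therefore write $u(x)=u(x,W)$ and $F=F_W$. Note that
\begin{equation}\label{F}
F(x)=G^*_{u(x)}(x\up),\qquad F(x+y)\le(1+2|y|)^DF(x).
\end{equation}
By Lemma \ref{L21},
\begin{equation}\label{nu}
\langle f\rangle_x:=\frac{I_{u(x)}f(x\up)}{\D_{u(x)}(x\up)}=\int f\,d\nu_x ,
\end{equation}
where $\nu_x$ is a signed measure of mass $1$ and total variation at most $C$, carried by $\{\xi:|\xi|\le|x|\}$. For $z\in W$ we have $\bar K_t(x,z)=\langle\Phi_t(\cdot-z\dn)\rangle_x$.

Our basic operators are
$$Tf(x)=\sum_{v\le u(x)}\kappa^{D-\ell(v)}I_vf(x\up)\qquad(x\in\R^N,\ d(x)>0),$$
$$Uf(x)=Tf(x)\prod_{i<j}\beta(x_j-x_i)\qquad(x\in\X),$$
with $Uf=0$ on $\Z^N\setminus\X$. Lemma \ref{L21} shows that $|Tf|$ and $|Uf|$ are at most $C\|f\|F$. The operator $T$ plays a role like that of Gutkin's propagation operator \cite{G} for the exactly solvable gas with delta interaction.

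\begin{lem}\label{L23}
The function $T1$ extends continuously to $\R^N$, and $T1\asymp F$. On each chamber it agrees with a polynomial that is fixed by $\PP$ and whose derivatives of all orders are $O(T1)$ on that chamber.
\end{lem}

\pf Two adjacent chambers have labels $u$ and $us_i$, with $u(i)<u(i+1)$ say. On their common wall $x\up_i=x\up_{i+1}$, so $\D_v(x\up)=0$ there whenever $v(i)>v(i+1)$. For the remaining $v$, the conditions $v\le u$ and $v\le us_i$ are equivalent by the lifting property \cite[Proposition 2.2.7]{BB}. Any two chambers whose closures contain $x$ are joined by crossing walls through $x$, and continuity follows.

The last assertion follows from (\ref{comm}) and (\ref{chev}), because the $\D_v$ are non-negative on $W$. With $\varrho=(1,2,\ldots,N)$ and $u=u(x)$, Taylor's formula and (\ref{chev}) give
$$F(x)\le G_u(x\up+\varrho)\le C\D_u(x\up+\varrho)\le C'\,T1(x).$$
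The reverse bound was noted above. \qed

In the next two lemmas $f$ is continuously differentiable, with $\|f\|\le1$ and $\|\nabla f\|\le\rho$.

\begin{lem}\label{L24}
Let $x,y\in\X$, $s\ge1$, $M\ge4N$ and $|y-x|\le s$. Suppose that the gaps of $x$ with index in $J$ are at most $s$, and that the others are at least $Ms$. Let $u'$ be the element of $u(x)\Sy_J$ that is increasing on the blocks, and put $\omega=M^{-1}+s\rho$. Then $u(y)\in u'\Sy_J$, and for $v\le u(y)$
$$I_vf(y\up)=\begin{cases}
O(F(y)/M)&\mbox{if }v\notin u'\Sy_J,\\[1mm]
\D_w(y\up)\,I_{u'}f(x\up)+O\big(\omega\,\D_v(y\up)\big)&\mbox{if }v=u'w,\ w\in\Sy_J.
\end{cases}$$
\end{lem}

\pf We have $|y\up-x\up|\le s$, and each block of ranks is occupied by the same walkers in $x$ and in $y$. Hence $u(y)\in u'\Sy_J$.

If $v\notin u'\Sy_J$, a chain of minimal inversions leading from $u(y)$ to $v$ contains one that joins different blocks. For it $d_{ab}(y\up)\ge(M-2)s$. The first estimate now follows from Lemma \ref{L21}(a),(b).

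Let $v=u'w$. The set $\Pi_J(y\up)$ lies in the cube $\{\xi:|\xi-x\up|\le Ns\}$. Every inversion $(a,b)$ of $u'$ joins different blocks, so $d_{ab}(\xi)\asymp d_{ab}(x\up)\ge Ms$ on this cube. By (\ref{grad}), on the cube
$$I_{u'}f(\xi)=I_{u'}f(x\up)+O\big(\omega\,G_{u'}(x\up)\big).$$
Apply $I_w$ at $y\up$. By Lemma \ref{L21}(b) the error is $O(\omega\,G_w(y\up)G_{u'}(x\up))$. The permutations $v$ and $u'$ have equally many inversions between any two given blocks, and all distances between those two blocks are comparable. Therefore $G_w(y\up)G_{u'}(x\up)\asymp G_v(y\up)\asymp\D_v(y\up)$. \qed

\begin{lem}\label{L25}
If $x,y\in\X$, $r\ge1$, $|y-x|\le r$ and $M\ge4N$, then
$$|Uf(y)-\langle f\rangle_x\,U1(y)|\le CF(y)\big(M^{-1}+rM^{N-1}\rho\big).$$
\end{lem}

\pf One of the $N$ intervals $(rM^j,rM^{j+1}]$, $0\le j<N$, contains no gap of $x$. Take $s=rM^j$ in Lemma \ref{L24}, and put $\mu=I_{u'}f(x\up)/\D_{u'}(x\up)$, so that $|\mu|\le C$. That lemma, applied to a constant multiple of $f-\mu$, gives $T(f-\mu)(y)=O(\omega F(y))$. With $y=x$ and $v=u(x)$ it gives $\langle f\rangle_x-\mu=O(\omega)$. \qed

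\section{Upper bounds for the absorbed walk}

Put $\psi(x)=d(x)^{-2D-5}$ for $x\in\X$.

\begin{lem}\label{L31}
For all $x\in\X$ and all bounded stopping times $\zeta$,
$$E_x[F(S_\zeta);\tau>\zeta]\le CF(x),\qquad\sum_{k\ge0}\QQ^k(\psi F)(x)\le CF(x).$$
\end{lem}

\pf Let $L\ge1$ and $H(x)=T1(x/L)$. The constants below do not depend on $L$. By Lemma \ref{L23} and (\ref{F}),
\begin{equation}\label{H}
H(x+y)\le C(1+|y|)^DH(x).
\end{equation}
For $x\in\X$ let $H_x$ be the polynomial that agrees with $H$ on the chamber of $x$. By Lemma \ref{L23}, $H$ is continuous and $|\nabla H|\le CH/L$ off the walls. Using this with (\ref{H}) for $H$, and Taylor's formula for $H_x$, we get
$$|H(x+y)-H(x)|+|H_x(x+y)-H(x)|\le CL^{-1}(1+|y|)^{D+1}H(x).$$
Now $\PP H_x=H_x$, and $H(x+y)=H_x(x+y)$ for $|y|<d(x)/2$. Hence $|\PP H-H|\le C_1L^{-1}\psi H$ on $\X$. With $\zeta'=\zeta\wedge\tau$ and $\Sigma=E_x\sum_{k<\zeta'}(\psi H)(S_k)<\infty$, it follows that
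\begin{equation}\label{31a}
E_xH(S_{\zeta'})\le H(x)+C_1L^{-1}\Sigma .
\end{equation}

We next bound $\Sigma$ by the left side of (\ref{31a}), using the fact that a walk near a wall may well be absorbed. Let $z\in\X$ and $d(z)=d$. For a suitable integer $M$, the local limit theorem for $Z_n$ gives $P_z[\tau\le Md^2]\ge2c/d$. Kolmogorov's inequality then gives, for a suitable $M'$,
$$P_z\Big[\tau\le Md^2,\ \max_{k\le Md^2}|S_k-z|\le M'd^2\Big]\ge c/d .$$
Suppose that $k<\zeta'$, that $d(S_k)=d$, and that this event occurs for the walk after time $k$. Then $k<\zeta'\le k+Md^2$, and $H(S_k)\le Cd^{2D}H(S_{\zeta'})$ by (\ref{H}). The Markov property therefore yields
$$E_x[H(S_k);\,k<\zeta',\,d(S_k)=d]\le Cd^{2D+1}E_x[H(S_{\zeta'});\,k<\zeta'\le k+Md^2].$$
Multiply by $d^{-2D-5}$ and sum over $k$ and $d$. We obtain $\Sigma\le C_2E_xH(S_{\zeta'})$.

Fix $L\ge2C_1C_2$. Then (\ref{31a}) gives $E_xH(S_{\zeta'})\le2H(x)$, and so $\Sigma\le2C_2H(x)$. Since $H\asymp F$ for fixed $L$, both assertions follow. \qed

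If $a+b\ge0$, the first term of $\gamma(a,b)$ is at least the second. Choosing a chamber whose closure contains $x+y$, we see that
\begin{equation}\label{Gamma}
\sum_AF_A(x)F_A(y)\asymp\Gamma(x,y).
\end{equation}
In the next proof we run the walk until its gaps are nearly of order $\sqrt n$, a device of Denisov and Wachtel \cite{DW1}.

\begin{lem}\label{L32}
For each $\e>0$ we have $q^n(x,y)\le C_\e\,n^{-N/2-D+\e}\,\Gamma(x,y)$ for all $x,y\in\X$ and $n\ge1$.
\end{lem}

\pf We may take $n$ large. For a small $\eta>0$ put $r=n^{1/2-\eta}$ and $m=\lfloor n^{1-3\eta}\rfloor$. Let $z\in A\cap\X$ with $d(z)\ge r$, and let $n/2\le j\le n$. We start from
$$q^j(x,z)\le\sum_{z'}q^{j-m}(x,z')\,p^m(z-z').$$
The terms with $|z'-z|>r/4$ contribute $O(n^{-\infty})$. For the others $F_A(z')\ge(r/2)^D$. By Lemma \ref{L31}, and since $F_A(z)\ge r^D$,
\begin{equation}\label{32a}
q^j(x,z)\le Cm^{-N/2}r^{-D}F_A(x)\le Cm^{-N/2}r^{-2D}F_A(x)F_A(z).
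\end{equation}

Run the dual walk from $y$, and let $\zeta$ be the first time at which $d(\hat S_k)\ge r$. Since $\sup_zP[Z_k=z]\le C/\sqrt k$, there is a constant $M$ such that after $\lceil Mr^2\rceil$ steps all gaps are at least $r$ with probability at least $1/2$, whatever the starting point. Hence $\hat P_y[\zeta>n/2]=O(n^{-\infty})$ uniformly in $y$, and
$$q^n(x,y)=\hat E_y\big[q^{n-\zeta}(x,\hat S_\zeta);\ \zeta\le n/2,\ \zeta<\hat\tau\big]+O(n^{-\infty}).$$
Insert (\ref{32a}), apply Lemma \ref{L31} to the dual walk for each chamber, and use (\ref{Gamma}). The assertion follows if $\eta$ is small enough. \qed

Let $d'(x)$ be the second smallest gap of $x$, with $d'=\infty$ if $N=2$. The quantity
$$\theta_k(x)=\QQ^k\big(\psi F/\sqrt{d'}\,\big)(x)$$
measures the weight of the paths that are near two walls at time $k$.

\begin{lem}\label{L33}
We have $\theta_k(x)\le Ck^{-6/5}F(x)$ for $k\ge1$, and $\sum_{k\ge0}\theta_k(x)\le Cd(x)^{-1/5}F(x)$.
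\end{lem}

\pf Let $N\ge3$ and $R=k^{1/2+\e}$. By (\ref{F}), the event $|S_k-x|>R$ contributes $O(k^{-\infty})F(x)$. So consider $y\in\X$ with $|y-x|\le R$.

Divide the walkers into groups by cutting at the gaps of $x$ that exceed $3R$. Ignore the meetings between different groups, and apply Lemma \ref{L32} to each group (the local limit theorem for a group of one). With $a=x_j-x_i$ and $b=y_j-y_i$ for the pair $i<j$, this gives
$$q^k(x,y)\frac{F(y)}{F(x)}\le Ck^{-N/2+\e}\prod_{i<j}\frac{1+b_+}{1+a_+}\prod_{i<j\ {\rm in\ one\ group}}\frac{\gamma(a,b)}k .$$
For a pair inside a group, $|a|\vee|b|\le CR$, and therefore $\gamma(a,b)(1+b_+)\le CR|b|(1+a_+)$. For any other pair, $|b|\ge R$ and $1+b_+\le2(1+a_+)$. So each pair contributes a factor at most $Ck^{2\e}(1\wedge|b|/R)$. Keeping the factors of the two smallest gaps of $y$, we find
$$q^k(x,y)F(y)\le Ck^{-N/2+C\e}\,\frac{d(y)}R\Big(\frac{d'(y)}R\Big)^{1/2}F(x).$$
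Since $\sum_{|y-x|\le R}d(y)\psi(y)\le CR^{N-1}$, we get $\theta_k(x)\le Ck^{-5/4+C\e}F(x)$. The constant in the exponent depends only on $N$, so the first bound follows.

For $k\le d(x)$, separate the event $|S_k-x|>d(x)/4$ and use Lemma \ref{L31} on its complement. This gives $\theta_k(x)\le C\psi(x)F(x)$. For $k>d(x)$ use the first bound. \qed

\section{Comparison with the free walk}

\begin{lem}\label{L41}
If $\|f\|\le1$ and $\|\nabla f\|\le\rho$, then for $x\in\X$
$$|\QQ Uf(x)-U\PP f(x)|\le C\psi(x)F(x)\big(d'(x)^{-1/2}+\rho^{1/2}\big).$$
\end{lem}

\pf Write $d=d(x)$ and $d'=d'(x)$. Since $Uf$ vanishes off $\X$, we have $\QQ Uf=\PP Uf$ on $\X$. We show that the left side is both
\begin{equation}\label{two}
O(d^{-\infty})F(x)\qquad\mbox{and}\qquad O\big(d^{D+1}(1/d'+\rho)\big)F(x).
\end{equation}
The lemma follows on taking the geometric mean.

Let $w$ be the permutation with $wx=x\up$, and for all $y$ put
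$$\tilde Tf(y)=\sum_{v\le u(x)}\kappa^{D-\ell(v)}I_vf(wy).$$
Then $\PP\tilde Tf=\tilde T\PP f$ by (\ref{comm}). By Lemma \ref{L21}, both $Uf(y)$ and $\tilde Tf(y)$ are $O((1+|y-x|)^DF(x))$. If $|y-x|\le d/4$, then $Uf(y)=\tilde Tf(y)(1+O(d^{-\infty}))$ by (\ref{beta}). The same holds for $\PP f$, and the first bound in (\ref{two}) follows.

For the second bound, let the smallest gap of $x$ be the $r$-th one, and let $i<j$ be the labels of the two walkers that form it. Let $u'$ be the shorter of $u(x)$ and $u(x)s_r$, and put
$$B_f=\kappa^{D-\ell(u')-1}I_{u'}f(x\up)=O(\|f\|F(x)).$$
We claim that for all $y\in\Z^N$, with $s=d+|y-x|$,
\begin{equation}\label{layer}
Uf(y)=B_f\,h(y_j-y_i)+O\big(s^{D+1}(1/d'+\rho)F(x)\big).
\end{equation}
If $d'<4Ns$ this is clear, because $Uf(y)$ and $B_fh(y_j-y_i)$ are both $O(s^DF(x))$. If $y_i=y_j$, both vanish.

In the remaining case $y\in\X$, and Lemma \ref{L24} applies with $J=\{r\}$ and $M=d'/s$ (with $M$ arbitrarily large if $N=2$). We have $u(y)=u'$ if $y_j<y_i$, and $u(y)=u's_r$ if $y_j>y_i$. Since $\D_{s_r}(y\up)=|y_j-y_i|$, in both cases
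$$Tf(y)=B_f\big(\kappa+(y_j-y_i)_+\big)+O\big(s(1/d'+\rho)F(y)\big).$$
The factors $\beta$ of all other pairs are $1+O(1/d')$. So (\ref{layer}) follows from (\ref{beta}) and (\ref{F}).

Average (\ref{layer}) over $y=S_1$ and use (\ref{h}). Then apply (\ref{layer}) to $\PP f$ at $y=x$. Up to errors allowed by (\ref{two}), we obtain $\PP Uf(x)=B_fh(x_j-x_i)$ and $U\PP f(x)=B_{\PP f}h(x_j-x_i)$. Finally $|B_f-B_{\PP f}|\le C\|f-\PP f\|F(x)\le C'\rho F(x)$ and $h(x_j-x_i)\le Cd$. \qed

\noindent{\it Proof of Theorem \ref{T2}(i),(ii).}~ Lemma \ref{L41} with $f=1$ gives $|\QQ^{k+1}U1-\QQ^kU1|\le C\theta_k$. By Lemma \ref{L33} the limit
$$V=V_W:=\lim_{k\to\infty}\QQ^kU1\ \ge0$$
exists and satisfies
\begin{equation}\label{V}
|V-\QQ^jU1|\le Cj^{-1/5}F\quad(j\ge1),\qquad|V-U1|\le Cd^{-1/5}F .
\end{equation}
Lemma \ref{L31} gives $\QQ^kU1\le CF$. Hence $V\le CF$, and $\QQ V=V$ by dominated convergence.

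By Lemma \ref{L21}, on $\X$ we have $\D_{u(x)}(x\up)\asymp F(x)$, while $\D_v(x\up)=O(F(x)/d(x))$ for $v<u(x)$. With (\ref{beta}) and (\ref{V}) this proves (ii). It also shows that $V(x)\ge cF(x)$ when $d(x)\ge d_0$, for some $d_0$.

Let $y_-<0<y_+$ be values of $Y$. If the $r$ leftmost walkers make the step $y_-$ and the others the step $y_+$, the $r$-th gap grows and the other gaps do not change. So from any $x\in\X$ the walk reaches $\{d\ge d_0\}$ without absorption, by a bounded number of bounded steps, with probability bounded below. Harmonicity and (\ref{F}) now give $V\ge cF$ on all of $\X$. \qed

\begin{prop}\label{P41}
There is $\delta_0\in(0,1/2)$ such that, uniformly for $x\in\X$, $\|f\|\le1$ and $\|\nabla f\|\le n^{-2/5}$,
$$\QQ^nUf(x)=V(x)\,\langle\PP^nf\rangle_x+O\big(n^{-\delta_0}F(x)\big).$$
\end{prop}

\pf Let $n$ be large, $j=\lfloor n^{1/5}\rfloor$ and $f_1=\PP^{n-j}f$. By Lemmas \ref{L41}, \ref{L33} and \ref{L31},
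$$\QQ^nUf-\QQ^jUf_1=\sum_{k=j}^{n-1}\QQ^k(\QQ U-U\PP)\PP^{n-1-k}f=O\big((j^{-1/5}+n^{-1/5})F\big).$$
In $\QQ^jUf_1(x)$ and $\QQ^jU1(x)$, the event $|S_j-x|>n^{1/5}$ contributes $O(n^{-\infty})F(x)$. On its complement apply Lemma \ref{L25} with $r=n^{1/5}$ and $M=n^{1/(5N)}$. With Lemma \ref{L31} this gives
$$\QQ^jUf_1(x)=\langle f_1\rangle_x\,\QQ^jU1(x)+O\big(n^{-1/(5N)}F(x)\big).$$
It remains to use (\ref{V}), (\ref{nu}) and $\|f_1-\PP^nf\|\le C\sqrt j\,n^{-2/5}$. \qed

\begin{prop}\label{P42}
There are $\eta,\delta_1\in(0,1/4)$ such that, uniformly for $x\in\X$ and $z\in A\cap\X$ with $d(z)\ge n^{1/2-\eta}$,
$$q^n(x,z)=V_A(x)\Big[\bar K_{n_*}(x,z)+O\big(n^{-(N+D)/2-\delta_1}\big)\Big].$$
\end{prop}

\pf Take $A=W$, $\eta\le1/20$, $r=n^{1/2-\eta}$, $m=\lfloor n^{1-3\eta}\rfloor$ and
$$f=\Phi_{m_*}(\cdot-z\dn)=(-1)^D\Delta(\partial)\g_{m_*}(\cdot-z\dn).$$
Let $y\in\X$. By Lemma \ref{L22}, $I_vf(y\up)$ is a combination of derivatives of $\g_{m_*}$ at the points $wy\up-z\dn$. If $w\ne w_0$, such a point has norm at least $r/2$, and the corresponding term is $O(n^{-\infty})$. The permutation $w_0$ occurs only for $v=w_0$, and this $v$ enters $Tf(y)$ only if $y\in W$. The term is then $\g_{m_*}(y-z)$. So, uniformly in $y$,
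$$Uf(y)=\g_{m_*}(y-z)\,{\bf1}(|y-z|\le r/4)+O(n^{-\infty}).$$
Since $r/\sqrt m\ge n^{\eta/2}$, we also have
$$q^m(y,z)=p^m(z-y)\,{\bf1}(|y-z|\le r/4)+O(n^{-\infty}).$$
Sum against $q^{n-m}(x,y)$. By the local limit theorem and Lemma \ref{L31},
$$q^n(x,z)=\QQ^{n-m}Uf(x)+O\big(m^{-(N+1)/2}r^{-D}F(x)\big).$$

The derivatives of $f$ of order $k$ are $O(m^{-(N+D+k)/2})$. So Proposition \ref{P41} applies to $cm^{(N+D)/2}f$ and yields
$$\QQ^{n-m}Uf(x)=V(x)\langle\PP^{n-m}f\rangle_x+O\big(m^{-(N+D)/2}n^{-\delta_0}F(x)\big).$$
Replacing the increments one at a time by Gaussian ones, as in Lindeberg's method, we get
$$\|\PP^{n-m}f-\Phi_{n_*}(\cdot-z\dn)\|\le Cn\,m^{-(N+D+3)/2}.$$
All three errors contribute $O(n^{-(N+D)/2-\delta_0+C\eta}F(x))$, where the constant in the exponent depends only on $N$. Choose $\eta$ small and recall that $F\asymp V$. \qed

\section{Estimation of $q^n(x,y)$}

By (\ref{nu}), $\bar K_t(x,z)=O(t^{-(N+D)/2})$ uniformly. Its first derivatives in $z$ and in $t$ satisfy the same bound with an extra factor $t^{-1/2}$ and $t^{-1}$, respectively. Moreover
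\begin{equation}\label{gauss}
|\bar K_t(x,z)|\le Ct^{-(N+D)/2}e^{-c|z|^2/t}\qquad\mbox{if }|z|\ge2|x| .
\end{equation}
Recall that $N/2+D=N^2/2$. As in \cite{DW2}, we cut the path at half time and reverse the second half.

\begin{prop}\label{P51}
There is $\delta\in(0,1/2)$ such that, uniformly for $x,y\in\X$ with $|x|\vee|y|\le n^{1/2+\delta}$,
$$q^n(x,y)=\sum_AV_A(x)\hat V_A(y)\Lambda^A_{n_*}(x,y)+O\big(n^{-N^2/2-\delta}\,\Gamma(x,y)\big).$$
\end{prop}

\pf Let $\eta,\delta_1$ be as in Proposition \ref{P42}. Let $R=n^{1/2+\e}$ and $|x|\vee|y|\le R$. With $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$,
$$q^n(x,y)=\sum_{z\in\X}q^{n_1}(x,z)\,\hat q^{n_2}(y,z).$$
The terms with $|z|>2R$ contribute $O(n^{-\infty})$.

Consider next the $O(R^{N-1}n^{1/2-\eta})$ points with $|z|\le2R$ and $d(z)<n^{1/2-\eta}$. If $|a|,|b|,|c|\le4R$, then $\gamma(a,c)\gamma(b,c)\le CR^2\gamma(a,b)$, as one sees by multiplying out. By Lemma \ref{L32}, each of these points contributes at most $Cn^{-N^2+2\e}R^{2D}\Gamma(x,y)$. Their total contribution is $O(n^{-N^2/2-\eta+C\e}\Gamma(x,y))$.

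To the remaining points apply Proposition \ref{P42}, for the walk and for its dual. A point of the chamber $A$ contributes
$$V_A(x)\hat V_A(y)\Big[\bar K_{n_*/2}(x,z)\bar K_{n_*/2}(y,z)+O(n^{-N-D-\delta_1})\Big].$$
There are $O(R^N)$ such points. By the bounds on $\bar K$ listed above, the sum of the products $\bar K\bar K$ over them differs from $\Lambda^A_{n_*}(x,y)$ by $O(n^{-N^2/2-\eta+C\e})$. Finally $V_A(x)\hat V_A(y)\le C\Gamma(x,y)$. The assertion follows when $\e$ is small compared with $\eta$ and $\delta_1$. \qed

\noindent{\it Proof of Theorem \ref{T3} and Corollary \ref{C1}.}~ We first show that $\Lambda^A_{n_*}\asymp n^{-N^2/2}$. We may take $A=W$. Since
$$\bar K_t(x,z)=t^{-(N+D)/2}\bar K_1(x/\sqrt t,z/\sqrt t),$$
it suffices to show that $\Lambda^W_2(\xi,\xi')\asymp1$ for $\xi,\xi'$ in a bounded set and off the walls. Proposition \ref{P42}, applied at lattice points nearest to $\sqrt{n_*}\,\xi$ and $\sqrt{n_*}\,z$, shows in the limit that $\bar K_1(\xi,z)\ge0$.

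For a signed measure $\nu$ put $k_\nu(z)=\int\Phi_1(\xi-w_0z)\,\nu(d\xi)$, $z\in\R^N$. Consider the measures $\nu$ on a fixed cube that have mass $1$ and total variation at most $C$, and for which $k_\nu\ge0$ on $W$. They form a weakly compact set, which contains the measures $\nu_\xi$ in question. Each $k_\nu$ is real analytic. It is not identically zero, because $\nu$ has mass $1$ and so the Fourier transform of $k_\nu$ does not vanish identically near the origin. Hence $k_\nu>0$ almost everywhere on $W$.

The function $(\nu,\nu')\mapsto\int_Wk_\nu k_{\nu'}\,dz$ is therefore positive, and it is continuous by dominated convergence. By compactness it is bounded away from $0$ and $\infty$, as required.

By Theorem \ref{T2}(i) and (\ref{Gamma}), the main term in Proposition \ref{P51} is now seen to be of exact order $n^{-N^2/2}\Gamma(x,y)$. This proves the theorem and the first part of the corollary. For the second part, divide by $p^n(y-x)\asymp n^{-N/2}$ and compare with the case $N=2$. \qed

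\noindent{\it Proof of Theorem \ref{T1}.}~ Say that a chamber $A$ lies \emph{between} $x$ and $y$ if $\ell(x,A)+\ell(y,A)=\ell(x,y)$. If it does not, some pair is ordered alike by $x$ and $y$ and oppositely by $A$. In that case
$$F_A(x)F_A(y)\le\frac{\Gamma(x,y)}{d(x)d(y)},$$
so the term of $A$ in Theorem \ref{T3} is negligible. To the other terms apply Theorem \ref{T2}(ii). Uniformly in the stated range we obtain
\begin{equation}\label{tilde}
q^n(x,y)\sim\kappa^{\ell(x,y)}\tilde K_{n_*}(x,y),
\end{equation}
where
$$\tilde K_t(x,y)=\sum_{A\ {\rm between}\ x,\,y}\ \int_AK_{t/2}(x,z)K_{t/2}(y,z)\,dz .$$

It remains to show that $\tilde K=K$. Both kernels are continuous off the walls and satisfy (\ref{scale}). Fix $\xi,\xi'$ off the walls, put $\ell=\ell(\xi,\xi')$, and let $x,y$ be lattice points nearest to $\sqrt{n_*}\,\xi$ and $\sqrt{n_*}\,\xi'$. By (\ref{tilde}), $n_*^{(N+\ell)/2}q^n(x,y)$ tends to $\kappa^\ell\tilde K_1(\xi,\xi')$. By Proposition \ref{P42} and Theorem \ref{T2}(ii), it also tends to $\kappa^\ell K_1(\xi,\xi')$. Since $\kappa>0$, the two kernels agree. \qed

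\noindent{\it Proof of Corollary \ref{C2}.}~ By (\ref{nu}),
\begin{equation}\label{K0}
\bar K_t(x,z)=t^{-D}|\Delta(z)|\,\g_t(z)+O\big(|x|\,t^{-(N+D+1)/2}\big).
\end{equation}
We use (\ref{gauss}), the identity $\g_{t/2}^2=\g_t(0)\,\g_{t/4}$, and Mehta's integral $\int_W\Delta^2\g_1=1!\,2!\cdots(N-1)!$. They give, as $(|x|\vee|y|)/\sqrt t\to0$,
$$\Lambda^A_t(x,y)\sim(t/2)^{-2D}\,\g_t(0)\int_W\Delta^2\g_{t/4}\,dz=1!\,2!\cdots(N-1)!\;t^{-D}\g_t(0).$$
So (\ref{small}) follows from Theorem \ref{T3}.

For (\ref{order}), sum $q^n(x,z)$ over $z\in A$, splitting the sum as in the proof of Proposition \ref{P51}. For $z\in A$ with $|z|\le2R$ we have $\Gamma(x,z)\le CR^DF_A(x)$. By Lemma \ref{L32}, the points near the walls therefore contribute $O(n^{-D/2-\eta+C\e}F_A(x))$. For the other points use Proposition \ref{P42}, (\ref{K0}) and (\ref{gauss}). \qed

\section{Determination of the harmonic functions}

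\noindent{\it Proof of Theorem \ref{T2}(iii).}~ For $x\in B\cap\X$ and integers $m\ge1$, part (i) gives $V_A(mx)\asymp m^{D-\ell(x,A)}$. Only $A=B$ has the exponent $D$, so the $V_A$ are linearly independent.

The absorbed walk is irreducible on $\X$ by Corollary \ref{C1}. Its Green function ${\cal G}(x,y)=\sum_nq^n(x,y)$ is finite by Lemma \ref{L32}. Fix $x$ and let $|y|\to\infty$; the constants may now depend on $x$. Summing Corollary \ref{C1} over $|y|^2\le n\le2|y|^2$ gives
\begin{equation}\label{Glow}
{\cal G}(x,y)\ge c\,|y|^{2-N^2}\Gamma(x,y).
\end{equation}

Let $\e>0$ be small. The terms of ${\cal G}(x,y)$ with $n\le|y|^{2-\e}$ contribute $O(|y|^{-\infty})$. For larger $n$, Proposition \ref{P51} applies. By (\ref{K0}) and the bound $\int_A|\bar K_t(y,z)|\,dz\le Ct^{-D/2}$, which follows from (\ref{nu}), we have
$$\Lambda^A_{n_*}(x,y)=b^A_n(y)+O(n^{-N^2/2-1/2}),$$
where $b^A_n(y)\ge0$ does not depend on $x$. The errors sum to
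$$O\big(|y|^{(2-\e)(1-N^2/2-\delta)}\,\Gamma(x,y)\big),$$
which is $o({\cal G}(x,y))$ by (\ref{Glow}) if $\e$ is small enough. Hence
$${\cal G}(x,y)=(1+o(1))\sum_AV_A(x)\,b^A(y),$$
with coefficients $b^A(y)\ge0$ that do not depend on $x$.

Fix $x_0\in\X$. It follows that every pointwise limit of ${\cal G}(\cdot,y)/{\cal G}(x_0,y)$, as $|y|\to\infty$, lies in the convex hull of the $N!$ functions $V_A/V_A(x_0)$. By the Martin representation theorem \cite[Chapter 10]{KSK}, every non-negative harmonic function of an irreducible transient substochastic chain is an integral of such limits against a finite positive measure. This completes the proof. \qed

\end{document}
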